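# Restricted assignment below factor two for any fixed number of job sizes

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of covering all jobs by disjoint stars centered at machines so that the heaviest star is as light as possible, known as **Restricted Assignment**. Its best known polynomial-time approximation ratio is essentially 2. For unrestricted eligibility sets, a constant improvement has been known when the jobs have only two sizes. For every fixed $\epsilon>0$, we give a deterministic polynomial-time algorithm for each of the following settings:

- the first $(2-\frac1{6d}+\epsilon)$-approximation when at most $d$ distinct sizes exceed half the optimum, with no restriction on the smaller sizes; in particular, a $(\frac{23}{12}+\epsilon)$-approximation for three sizes;
- a $(\frac53+\frac1{3\rho}+\epsilon)$-approximation for two sizes of ratio $\rho$, improving the previous best ratio $\frac74+\epsilon$ when $\rho>4$;
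- the first $(2-\frac1{3\rho+1}+\epsilon)$-approximation when the sizes are arbitrary reals within a factor $\rho$ of each other.

All three follow from one local search algorithm, which saves a third of a gap between consecutive sizes. It joins distant local changes by augmenting configurations and is analyzed by transferring tokens inside the optimal stars. A constant improvement for arbitrary sizes remains open.

## 1 Introduction

An instance of Restricted Assignment has $m$ machines and $n$ jobs. Job $j$ has a size $p_j>0$ and a nonempty set $\Gamma(j)$ of *eligible* machines. A *star* consists of a machine, its *center*, and a set of jobs for which that machine is eligible, its *satellites*. A *schedule* is a packing of disjoint stars that covers every job. Its *makespan* is the largest total size in a star. We write $\mathrm{OPT}$ for the minimum makespan, and $p_{\min}$ and $p_{\max}$ for the extreme sizes.

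Lenstra, Shmoys and Tardos [17] gave a 2-approximation and showed that any ratio below $\frac32$ is NP-hard to achieve. Shchepin and Vakhania [18] refined the ratio to $2-\frac1m$, which an October 2026 account [5] still lists as the best in polynomial time. Svensson [19] bounded the integrality gap of the configuration LP by $\frac{33}{17}$, using a local search not known to run in polynomial time. Jansen and Rohwedder [16] obtained the ratio $\frac{11}6+\epsilon$ in quasi-polynomial time.

Progress in polynomial time has concentrated on two job sizes. Chakrabarty, Khanna and Li [6] first beat 2 by a small constant. Annamalai [1] reached $1+\frac2{\sqrt5}+\epsilon$, and Bamas et al. [4] reached $\frac74+\epsilon$. The optimal *value* can be estimated within $\frac53$ in this case [15, 19]. We know of no earlier polynomial-time constant ratio below 2 for three arbitrary sizes. This paper gives one for every fixed number of sizes.

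### 1.1 Other related work

Better ratios are known when eligibility is limited, for example $\frac74$ when each job has at most two eligible machines [8]. For integer sizes, a push procedure gives $2-1/p_{\max}$ [10]; see also [14]. That bound is not uniform over instances with two sizes.

The closest techniques come from restricted max-min allocation. Asadpour, Feige and Saberi [3] adapted the alternating trees of Haxell [11] to that problem. Annamalai, Kalaitzis and Svensson [2] made the search polynomial through lazily updated layers. Davies, Rothvoss and Zhang [7] handled the large items by a matroid.

A similar scheme appears in the work of Hu et al. [13] on sequential star packing, which builds on Hell and Kirkpatrick [12]. Their *augmenting configuration* is a chain of stars that passes a satellite along without changing the number of covered vertices, so that a local improvement becomes possible at the far end. They bound the result by moving tokens inside the stars of an optimal packing.

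### 1.2 Our contributions and paper organization

We carry the terminology of [13] to stars whose satellites have sizes. A chain of stars passes a big job toward a target machine, while other chains carry small jobs away from that target. A token transfer shows that many targets exist.

Several ingredients are borrowed. Lazy layers and their signature come from [2, 1], and the matroid view from [7]. Capping the value of a big job comes from [19, 16], and distance labels are used as in [10, 14]. The new ingredient is a layer that is closed under all moves of small jobs and is charged as a whole by its token surplus. This lets the small jobs have arbitrary sizes, even close to those of the big jobs.

Section 2 presents the algorithm and its analysis. Section 3 treats a fixed number of sizes, and Section 4 treats sizes of bounded ratio. Section 5 concludes.

We use two published results.

- **(LST)** A schedule of makespan at most $\mathrm{OPT}+p_{\max}$ can be computed in polynomial time [17].
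- In a bipartite graph, the subsets of one side that can be saturated by a matching are the independent sets of a matroid [9].

## 2 Approximating Restricted Assignment when the sizes have a gap

We are given a guess $T\ge p_{\max}$ and numbers $0\le s<b\le p_{\max}$ such that no size lies strictly between $s$ and $b$. A job is *small* if its size is at most $s$, and *big* otherwise. The guess is *valid* if some schedule of makespan at most $T$ has at most one big job on each machine.

Scale the sizes so that $T=1$. Fix a rational $0<\epsilon\le\frac18$ and put

$$
\delta=\frac{b-s}3-\epsilon,\qquad h=b-\delta-\epsilon,\qquad C=1-\delta+p_{\max},\qquad \mu=\frac{\epsilon^4}{36}.
$$

We seek a schedule of makespan at most $C$. If $\delta\le0$, then (LST) finds one for every valid guess. So assume $\delta>0$. Then

$$
\delta\le\tfrac13,\qquad 2\epsilon\le h\le p_{\max}\le1,\qquad C\le2,\qquad h-\delta-s=\delta+2\epsilon. \tag{1}
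$$

### 2.1 The local search algorithm

The current packing covers all small jobs and some big jobs, with at most one big job per machine. Let $\ell(i)$ be the total size of the small jobs on machine $i$, and let $\ell(U)=\sum_{i\in U}\ell(i)$. A machine holding a big job is *occupied*, and $O$ denotes the set of occupied machines. Put $o(i)=1$ for $i\in O$ and $o(i)=0$ otherwise.

The packing is *feasible* if $\ell(i)+p_{\max}\,o(i)\le C$ for every $i$. A machine $i$ is

- *full* if $\ell(i)+p_{\max}\,o(i)>C-s$;
- *open* if it is unoccupied and $\ell(i)\le1-\delta$.

Thus a machine that is not full can accept any eligible small job, and an open machine can accept any eligible big job.

The algorithm Approx-Gap first applies (LST) to the small jobs. For a valid guess, their loads are at most $1+s\le C$. If the result is infeasible, the guess is rejected. The big jobs are then covered one at a time, each in its own *phase*.

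Fix a phase, and let $j_0$ be the job to be covered. Let $\mathcal J$ consist of $j_0$ and the big jobs already covered. A set of machines is *matchable* if its members can be given distinct jobs of $\mathcal J$ for which they are eligible. The matchable sets form a matroid, which stays fixed during the phase.

**Definition 1 (Sources, tokens and surplus).** Let $U$ be a set of machines.

- Its *sources* are $j_0$ and the big jobs on $U$. Their number is $\beta(U)=1+|O\cap U|$.
- Each small job $j$ carries $p_j$ tokens, and each big job carries $h$ tokens. The *surplus* of $U$ is
$$\sigma(U)=h\beta(U)+\ell(U)-|U|.$$
- $U$ is *closed* if $\Gamma(j)\subseteq U$ for every small job $j$ on $U$.

**Definition 2 (Augmenting configuration, or AC).** An *AC from $U$* consists of a source $j$ of $U$ and distinct machines $i_1,\dots,i_x$ outside $U$, where $x\ge1$, such that:

- $i_1\in\Gamma(j)$;
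- for each $y<x$, machine $i_y$ is occupied and $i_{y+1}$ is eligible for its big job;
- $i_x$ is unoccupied.

We then call $i_x$ *$U$-reachable*.

Let $F(U)$ be the span of $O\setminus U$ in the matroid. The current packing matches $O\setminus U$ and leaves exactly the sources of $U$ unmatched. An AC is an augmenting path for this matching, which gives the following.

**Observation 1.** The rank of $F(U)$ is $|\mathcal J|-\beta(U)$. A machine outside $U$ is $U$-reachable if and only if it is not in $F(U)$.

During the phase, we maintain nested sets $\emptyset=U_0\subseteq\dots\subseteq U_t$ and sets of *targets* $A_1,\dots,A_{t+1}$. Each $A_q$ is disjoint from $U_{q-1}$. A target in $A_q$ is *live* if it is $U_{q-1}$-reachable. When $U_q$ is created, we record $\beta_q=\beta(U_q)$ and $\sigma_q=\sigma(U_q)$. These records do not change while $U_q$ exists.

**Definition 3 (Operation Select).** Given $U$, the operation builds a target set $A$ and weights $w(i,i')$, starting from $A=\emptyset$ and zero weights. It moves no job. At every moment, put

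$$
w(i')=\sum_i w(i,i'),\qquad Z=\{i':w(i')>\epsilon\},\qquad X=U\cup A\cup Z.
$$

A small job $j$ on a machine $i\notin X$ is *stuck* if $\Gamma(j)\subseteq X\cup\{i\}$. An unoccupied machine $i\notin X$ is *admissible* if both conditions hold:

1. $(O\setminus U)\cup A\cup\{i\}$ is matchable;
2. its stuck jobs have total size at most $1-\delta-\epsilon$.

While an admissible machine $i$ exists, do the following. Give each non-stuck small job $j$ on $i$ a *destination* in $\Gamma(j)\setminus(X\cup\{i\})$. Then set $w(i,i')=\min\{1,v(i,i')/\epsilon\}$ for every $i'$, where $v(i,i')$ is the total size of the jobs on $i$ with destination $i'$. Finally, add $i$ to $A$.

A machine receives new weight only while it is outside $X$. Each target distributes total weight at most $C/\epsilon\le2/\epsilon$. Hence:

**Observation 2.** When Select ends, $w(i')\le1+\epsilon$ for every machine, $w(i')\le\epsilon$ for every $i'\in A$, and $|Z|\le2|A|/\epsilon^2$.

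**Definition 4 (Operation Shift).** The operation applies if an open machine $i$ is $U_r$-reachable for some $r\le t$. Take the smallest such $r$ for this $i$, called the *level* of the operation, and an AC from $U_r$ ending at $i$. Move the source onto the first machine of the AC, and move each displaced big job onto the next machine.

**Definition 5 (Operation Push).** Form a digraph on the machines outside $U_t$. It has an arc from $i$ to $i'$ whenever $i'$ is eligible for a small job on $i$. Let $\operatorname{dist}$ denote the distance from the set of live targets of $A_{t+1}$.

The operation applies if some machine $i'$ with $0<\operatorname{dist}(i')<\infty$ is not full. It moves onto $i'$ an eligible small job from a machine at distance $\operatorname{dist}(i')-1$.

Both moving operations preserve feasibility. The phase starts with $t=0$, $\beta_0=1$, $\sigma_0=h$ and $A_1=\text{Select}(U_0)$. Each iteration executes the first applicable step below.

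1. **Shift.** If this covers $j_0$, the phase ends. Otherwise, check whether $\beta(U_q)\le(1-\mu)\beta_q$ for some $q\le t$. If so, take the smallest such $q$ and *roll back to $q$*: discard $U_q,\dots,U_t$ and $A_{q+1},\dots,A_{t+1}$, keep $A_q$, and set $t=q-1$.
2. **Push.**
3. **Seal.** Let $U_{t+1}$ consist of $U_t$ and all machines at finite distance. Record $\beta_{t+1}$ and $\sigma_{t+1}$, increase $t$ by one, and set $A_{t+1}=\text{Select}(U_t)$.

After every call of Select, including the first, the algorithm rejects the guess if

$$
|A_{t+1}|<\epsilon^2\sigma_t/3. \tag{2}
$$

By the roll-back rule, each iteration begins with

$$
\beta(U_q)>(1-\mu)\beta_q\qquad\text{for all }q\le t. \tag{3}
$$

### 2.2 Performance analysis

We first show that work on a later layer does not harm an earlier one.

**Lemma 1.** Consider a Shift that does not end the phase. For every $q\le t$, either both $\beta(U_q)$ and $F(U_q)$ are unchanged, or $\beta(U_q)$ drops by one and $F(U_q)$ grows. The second case holds when $q$ is the level of the Shift.

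*Proof.* Let $r$ be the level and $i$ the last machine of the AC. We have $r\ge1$, since the only source of $U_0$ is $j_0$. By the minimality of $r$, the source is not a source of $U_{r-1}$, so it lies on a machine $i'\in U_r\setminus U_{r-1}$. The new occupied set is $O'=O-i'+i$.

Suppose $q<r$. Then $i,i'\notin U_q$, so $\beta(U_q)$ is unchanged. Machine $i$ is not $U_q$-reachable, so $i\in F(U_q)$. Therefore $O'\setminus U_q$ is a matchable subset of $F(U_q)$ of the same size as $O\setminus U_q$, and it has the same span.

Suppose $q\ge r$. Then $i'\in U_q$. If $i\in U_q$, neither quantity changes. If $i\notin U_q$, as is the case for $q=r$, then $O\setminus U_q$ gains $i$ and $\beta(U_q)$ drops by one. ∎

Push does not change $O$. Consequently, a target that has ceased to be live never becomes live again.

**Lemma 2.**

1. Every $U_q$ is closed, and no small job moves onto or off its machines while it exists.
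2. A live target has received no small job since it was selected.
3. Suppose the algorithm rolls back to $q$ and then seals a new $U_q$, with no further roll-back in between. Then the new $\beta_q$ is at most $1-\mu$ times the old one.

*Proof.* When $U_q$ is sealed, every machine eligible for a small job at finite distance is in $U_{q-1}$ or at finite distance. So $U_q$ is closed, by induction on $q$. While $U_q$ exists, Push involves only machines outside it. This proves item 1.

A live target of $A_q$ has distance zero when $t=q-1$, and it belongs to $U_q$ when $t\ge q$. In neither case can Push move a job onto it. This proves item 2.

For item 3, let $U$ be the discarded set $U_q$. It is closed and contains the live targets of $A_q$. Hence every machine at finite distance lies in $U$. A Push therefore moves a job within $U$ and keeps $U$ closed, so this remains true until the next Seal. The new $U_q$ is thus a subset of $U$. Every Shift in this period takes its source from $U_{q-1}\subseteq U$, so it does not increase $\beta(U)$. At the roll-back, $\beta(U)$ was at most $1-\mu$ times the old $\beta_q$. ∎

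The next lemma is the only place in the analysis of a phase where an optimal schedule is used.

**Lemma 3.** If the guess is valid and $U$ is closed, then $\text{Select}(U)$ returns a set $A$ with $|A|\ge\epsilon^2\sigma(U)/3$.

*Proof.* Fix a schedule $\mathcal Q$ witnessing validity, and call its stars *optimal*. Take $X$, $Z$ and the notion of a stuck job as they are when Select ends.

The set $W=(O\setminus U)\cup A$ is matchable. Fix a matching that saturates it. This matching leaves $\beta(U)-|A|$ jobs of $\mathcal J$ unmatched. Let $R$ be the set of jobs reachable from the unmatched jobs by alternating paths, including the unmatched jobs themselves. Let $W_R$ be the set of machines in $W$ that are eligible for a job of $R$. The matched jobs of $R$ are exactly the partners of $W_R$, so

$$
|R|=\beta(U)-|A|+|W_R|. \tag{4}
$$

Let $Y$ be the set of machines outside $X\cup W$ that are eligible for a job of $R$. Each $i\in Y$ is unoccupied, and an alternating path shows that $W\cup\{i\}$ is matchable. Since $i$ is not admissible, its stuck jobs have total size $S(i)>1-\delta-\epsilon$.

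Call a job *active* if it is in $R$, is a small job on $U$, or is a stuck job on $Y$. The active jobs carry

$$
h|R|+\ell(U)+\sum_{i\in Y}S(i)
$$

tokens. Transfer the tokens of each active job to the center of its optimal star.

An optimal star containing a big job has small jobs of total size at most $1-b$. Its center therefore receives at most $h+1-b=1-\delta-\epsilon$ tokens. Any other center receives at most one token. We distinguish four cases.

- A machine in $X$ receives at most one token.
- A machine $i\in Y$ is eligible for no active small job other than its own stuck jobs. It receives at most $\max\{S(i),1-\delta-\epsilon\}=S(i)$ tokens.
- A machine in $W_R\setminus X$ is eligible for no active small job. It receives at most $h$ tokens.
- Every other machine is eligible for no active job and receives nothing.

Summing gives $h|R|+\ell(U)\le|X|+h|W_R|$. We substitute (4), use $|X|\le|U|+|A|+|Z|$, and apply Observation 2:

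$$
\sigma(U)\le(1+h)|A|+|Z|\le\Big(2+\frac2{\epsilon^2}\Big)|A|\le\frac3{\epsilon^2}|A|.\qquad∎
$$

So a valid guess is never rejected by (2). The remaining lemmas hold whether or not the guess is valid.

**Lemma 4.** The records satisfy $\sigma_q\ge\frac\epsilon2\beta_q$ for all $q\ge0$, and $\sigma_q\ge(1+\frac{\epsilon^3}{18})\sigma_{q-1}$ for all $q\ge1$.

*Proof.* For $q=0$, the claim follows from $h\ge2\epsilon$. Consider a moment at which $U_q$ is sealed, and assume the claim for $q-1$. Put $k=|A_q|$. Since (2) did not reject,

$$
k\ge\epsilon^2\sigma_{q-1}/3\ge\epsilon^3\beta_{q-1}/6. \tag{5}
$$

Let $\Delta=\beta_{q-1}-\beta(U_{q-1})$. By (3) and (5),

$$
\Delta\le\mu\beta_{q-1}\le\epsilon k/6. \tag{6}
$$

*Many targets are live.* The set $A_q$ was selected immediately after $U_{q-1}$ was created. At that time, $(O\setminus U_{q-1})\cup A_q$ was matchable. Since then, $F(U_{q-1})$ has only grown, by Lemma 1, and its rank has increased by $\Delta$. It therefore contains at most $\Delta$ members of $A_q$. The number $k'$ of live targets satisfies $k'\ge k-\Delta\ge k/2$.

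*Many machines are full.* Put $L=U_q\setminus U_{q-1}$. It consists of the $k'$ live targets and $f$ other machines. No Push applies, so these $f$ machines are full. No Shift applies, so each live target $i$ has $\ell(i)>1-\delta$.

By Lemma 2(2), every small job on $i$ was there when $i$ was selected. Those that were given no destination have total size at most $1-\delta-\epsilon$. Hence the jobs still on $i$ that have a destination have total size more than $\epsilon$. Their destinations are outside $U_{q-1}$ and at distance at most one, so they belong to $L$. It follows that

$$
\sum_{i'\in L}w(i,i')\ge1,
$$

where $w$ denotes the weights computed together with $A_q$. Summing over the live targets and applying Observation 2 gives $k'\le\epsilon k'+(1+\epsilon)f$. Thus

$$
k'\le(1+3\epsilon)f,\qquad f\ge k/3. \tag{7}
$$

*The layer has a surplus.* A machine $i\in L$ contributes $\ell(i)+h\,o(i)-1$ to $\sigma(U_q)$. A live target contributes more than $-\delta$. A full machine has $\ell(i)>1-\delta-s$ if it is occupied, and $\ell(i)>1-\delta-s+p_{\max}$ if it is not. By (1), in both cases it contributes more than

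$$
h-\delta-s=\delta+2\epsilon. \tag{8}
$$

Using (7) and $\delta\le\frac13$, the total contribution of $L$ is at least

$$
(\delta+2\epsilon)f-\delta(1+3\epsilon)f\ge\epsilon f.
$$

By Lemma 2(1), the current surplus of $U_{q-1}$ is $\sigma_{q-1}-h\Delta$. By (6) and (7), $h\Delta\le\epsilon f/2$. Therefore

$$
\sigma_q\ge\sigma_{q-1}+\epsilon f/2.
$$

Live targets are unoccupied, so $\beta_q\le\beta_{q-1}+f$, and the first claim follows. The second follows from $\epsilon f/2\ge\epsilon k/6\ge\epsilon^3\sigma_{q-1}/18$. ∎

**Lemma 5.** A phase has at most $n\,(m+1)^{O(\epsilon^{-4})}$ iterations.

*Proof.* Feasibility gives $\sigma(U)\le m+1$ for every $U$, and $\sigma_0\ge2\epsilon$. By Lemma 4, $t$ never exceeds some $D=O(\epsilon^{-3}\log((m+1)/\epsilon))$.

We first count the Seal steps. After each one, form the *signature*

$$
(g_1,\dots,g_t,\infty),\qquad g_q=q+\lfloor\log_{1/(1-\mu)}\beta_q\rfloor.
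$$

When $U_q$ is sealed, (3) gives $\beta_q\ge\beta(U_{q-1})>(1-\mu)\beta_{q-1}$. So the signature is nondecreasing. Since $\beta_q\le m+1$, its finite entries are at most some $V=O(\epsilon^{-4}\log(m+1))$. There are at most $2^{D+V+1}=(m+1)^{O(\epsilon^{-4})}$ such sequences.

Successive signatures strictly decrease in lexicographic order. If there is no roll-back between two Seal steps, a finite entry replaces $\infty$. Otherwise, let the last roll-back be to $q$. The entries before $g_q$ are unchanged, and $g_q$ decreases by Lemma 2(3). This bounds the number of Seal steps.

Between two Seal steps there are at most $D$ roll-backs, since each decreases $t$. It remains to bound a period with neither a Seal nor a roll-back.

By Lemma 1, each Shift that does not end the phase decreases $\sum_{q\le t}\beta(U_q)$. So the period has $O(Dm)$ Shifts.

Distances never decrease during the period. A Shift changes no arc and can only shrink the set of live targets. A Push of job $j$ from $i$ to $i'$ creates only arcs from $i'$ to machines $i''\in\Gamma(j)$, and these already satisfied

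$$
\operatorname{dist}(i'')\le\operatorname{dist}(i)+1=\operatorname{dist}(i').
$$

Each Push increases the distance of the machine holding the moved job. Hence each job is pushed at most $m$ times, and the period has at most $nm$ Pushes. ∎

**Theorem 1.** For every fixed $\epsilon\in(0,\frac18]$, Approx-Gap runs in polynomial time. It either correctly reports that the guess $T$ is not valid, or returns a schedule of makespan at most

$$
(1+\epsilon)T+p_{\max}-\frac{b-s}3.
$$

*Proof.* Each iteration takes polynomial time, using bipartite matching and breadth-first search. There are at most $n$ phases, so Lemma 5 bounds the running time by $(m+1)^{O(\epsilon^{-4})}$ times a fixed polynomial in the input size. By (LST) and Lemmas 2(1) and 3, a valid guess is never rejected. If the algorithm does not reject, it ends with a feasible packing covering all jobs. Its makespan is at most $C$, which is the stated bound before scaling. ∎

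## 3 Approximating Restricted Assignment with a fixed number of sizes

Let $a_1<\dots<a_N$ be the distinct sizes, and put $a_0=0$. Define

$$
\gamma=\max\{a_x-a_{x-1}:a_x>\mathrm{OPT}/2\},
$$

with $\gamma=0$ if no size exceeds $\mathrm{OPT}/2$.

**Lemma 6.** For every fixed $\epsilon>0$, a schedule of makespan at most $(1+\epsilon)\mathrm{OPT}+p_{\max}-\gamma/3$ can be computed in polynomial time.

*Proof.* Take a rational $0<\epsilon'\le\min\{\frac\epsilon3,\frac18\}$. Since $p_{\max}\le\mathrm{OPT}\le np_{\max}$, one of polynomially many guesses $T=(1+\epsilon')^yp_{\max}$ lies in $[\mathrm{OPT},(1+\epsilon')\mathrm{OPT}]$. Run Approx-Gap with parameter $\epsilon'$ for all these guesses and all pairs $(s,b)=(a_{x-1},a_x)$. Also run (LST), and return the best schedule found.

If $\gamma=0$, then (LST) suffices. Otherwise, consider the pair attaining $\gamma$. It has $b>\mathrm{OPT}/2$, so an optimal schedule has at most one big job per machine. The above guess $T$ is therefore valid for this pair. Theorem 1 and $(1+\epsilon')^2\le1+\epsilon$ give the bound. ∎

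**Theorem 2.** For every fixed $\epsilon>0$, there is a polynomial-time algorithm with the following approximation ratios:

1. $2-\frac1{6d}+\epsilon$ if at most $d\ge1$ distinct sizes exceed $\mathrm{OPT}/2$;
2. $2-\frac1{6(N-1)}+\epsilon$ if there are $N\ge2$ distinct sizes in total;
3. $\frac53+\frac1{3\rho}+\epsilon$ if there are two sizes, with $p_{\max}/p_{\min}=\rho$.

*Proof.* We use Lemma 6. If $p_{\max}\le\mathrm{OPT}/2$, the ratio is at most $\frac32+\epsilon$. So assume $p_{\max}>\mathrm{OPT}/2$.

For item 1, at most $d$ differences occur in the definition of $\gamma$, and their sum is at least $p_{\max}-\mathrm{OPT}/2$. Hence

$$
p_{\max}-\frac\gamma3\le\Big(1-\frac1{3d}\Big)p_{\max}+\frac{\mathrm{OPT}}{6d}\le\Big(1-\frac1{6d}\Big)\mathrm{OPT}.
$$

For item 2, either item 1 applies with $d=N-1$, or all sizes exceed $\mathrm{OPT}/2$. In the latter case, $\gamma\ge a_1>\mathrm{OPT}/2$, and the ratio is at most $\frac{11}6+\epsilon$.

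For item 3, we have $\gamma\ge(1-\frac1\rho)p_{\max}$. So $p_{\max}-\frac\gamma3\le(\frac23+\frac1{3\rho})\mathrm{OPT}$. ∎

The case $d=1$ includes all instances whose sizes are powers of two. For these instances, the quasi-polynomial-time ratio $\frac{11}6+\epsilon$ of [16] is now attained in polynomial time.

## 4 Approximating Restricted Assignment when the sizes have a bounded ratio

Here the instance need not have a gap, but we can create one without increasing the target makespan.

**Theorem 3.** For every fixed $\epsilon>0$, there is a polynomial-time $(2-\frac1{3\rho+1}+\epsilon)$-approximation algorithm for instances with $p_{\max}\le\rho\,p_{\min}$.

*Proof.* Take a rational $0<\epsilon'\le\min\{\frac\epsilon4,\frac18\}$ and try the guesses $T=(1+\epsilon')^yp_{\max}$ as in Lemma 6. For each guess, raise every size larger than $T-p_{\min}$ to $T$. If some job has such a size, run Approx-Gap on the modified instance with $s=T-p_{\min}$ and $b=T$. Also run (LST) on the original instance, and return the best schedule found.

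Consider a guess $T\in[\mathrm{OPT},(1+\epsilon')\mathrm{OPT}]$. A job larger than $T-p_{\min}$ is alone on its machine in an optimal schedule. Thus the guess is valid for the modified instance, and Theorem 1 gives makespan at most $(2+\epsilon')T-p_{\min}/3$. If no such job exists, (LST) gives at most $2T-p_{\min}$, which is smaller.

Since $(2+\epsilon')(1+\epsilon')\le2+\epsilon$, the returned makespan is at most

$$
\min\Big\{\mathrm{OPT}+p_{\max},\ (2+\epsilon)\mathrm{OPT}-\frac{p_{\max}}{3\rho}\Big\}.
$$

Averaging the two terms with weights $\frac1{3\rho+1}$ and $\frac{3\rho}{3\rho+1}$ cancels $p_{\max}$ and gives the stated ratio. ∎

## 5 Conclusions

We showed that Restricted Assignment has a polynomial-time approximation ratio below 2 for every fixed number of job sizes, and for every fixed ratio between the largest and smallest sizes. For two sizes far apart, our ratio approaches $\frac53$, the bound previously known for estimating the optimal value.

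We have not obtained a constant ratio below 2 for all instances. The gap is needed in (8), where the surplus of a full machine pays for the deficit of a target. This surplus disappears when the small and big sizes come arbitrarily close. By Lemma 6 and Theorem 3, the remaining instances contain both very small jobs and sizes spread densely between $\mathrm{OPT}/2$ and $\mathrm{OPT}$. Handling them seems to require augmenting configurations in which a job can change between the small and big roles.
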